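# The Tautological Ring of the Automorphism Group of a Free Group.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in every rank and every degree, all the relations among Kawazumi's twisted classes $h_p$ and $\bar h_p$ on $\operatorname{Aut}(F_n)$, multiplied in the exterior algebra of $H=H_1(F_n;\mathbb Q)$. The ring generated by the $\bar h_p$ has dimension equal to the number of partitions of $n$. Its top degree is $n-1$, and it is generated by the first $\lfloor n/2\rfloor$ classes. Every relation follows from the IH relation and the vanishing of $\Lambda^{n+1}H$. As a consequence, contracting powers of the first Johnson map gives no rational class on the special automorphism group. In contrast, once marked points are added, such contractions detect all the Poisson monomials on the plane. For unrestricted coefficients and $n\ge6$, the IH relation does not give all the relations.

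## Introduction

The Morita-Mumford classes generate the tautological ring of the moduli space of curves. They are algebraically independent in a stable range, and Faber [F] formulated conjectures on their relations in a fixed genus. Morita [Mo] derived relations by expressing these classes through the first Johnson homomorphism and using the degeneration of symplectic invariants in small dimension.

Kawazumi [Ka1] carried the construction of the classes over to the automorphism group of a free group. A Magnus expansion extends the first Johnson homomorphism to a cocycle on $\operatorname{Aut}(F_n)$, the first Johnson map. Its class $h_1$ satisfies a quadratic identity, the IH relation of Garoufalidis and Nakamura [GN]. Contractions of its powers give two series
$$h_p\in H^p(\operatorname{Aut}(F_n);H^*\otimes\Lambda^{p+1}H),\qquad \bar h_p\in H^p(\operatorname{Aut}(F_n);\Lambda^pH).$$
The stable cohomology with coefficients in $H^{\otimes p}$ is known from the work of Djament [D], Vespa [V] and Randal-Williams [RW]. See also [KV].

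In a fixed rank, Kawazumi [Ka2] used abelian cycles in braid groups to prove that the products of the $\bar h_p$ of degree $d$ with at most $n-d$ factors are linearly independent. Our aim is to find all the relations. They show that his independent products form a basis.

We also allow marked points, and so consider the group
$$G_r={F_n}^r\rtimes\operatorname{Aut}(F_n).$$
Its $i$-th free factor gives a class $k_i\in H^1(G_r;H)$. Let $R^*_{n,r}$ be the subring of $\bigoplus_dH^d(G_r;\Lambda^dH)$ generated by the $k_i$ and the $\bar h_p$. The main result (Theorem 4.1) says that $R^d_{n,r}$ has the basis
$$k_1^{b_1}\cdots k_r^{b_r}\,\bar h_{p_1}\cdots\bar h_{p_m},\qquad \sum b_i+\sum p_j=d,\quad p_1\ge\dots\ge p_m\ge1,\quad m\le n-d .$$
It also gives a recursive formula for all the relations. The case of marked points contains the corresponding statement for products involving the $h_p$ (Corollary 4.3). For $r=0$ we obtain analogues of the vanishing, generation and proportionality statements in Faber's conjectures, while the Gorenstein property fails (Corollary 4.2).

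The relations come from vector fields on the line acting on the twisted cohomology. The idea of using the degeneration of invariants is Morita's. The action is modelled on Polishchuk's operators on the tautological ring of a Jacobian [P]. The lower bound adapts the method of [Ka2].

In §5 we return to trivial coefficients. We extend [Ka1], Theorem 7.2, to the special automorphism group, and show that its analogue fails for $G_r$ when $r\ge n+1$. In §6 we show that the completeness of the IH relation does not extend to all coefficients.

These results fall short of the principal open problems around [Ka1]. We do not determine the images of the higher Johnson homomorphisms in a fixed rank. Nor do we construct a new rational class on $\operatorname{Aut}(F_n)$ itself; see [GVW] for the present state of the computations. What is settled here is the structure of the tautological classes with the exterior coefficients described above.

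**Contents.**

Introduction.
§1. Tautological Classes.
§2. Divergence Relations.
§3. Abelian Cycles.
§4. The Tautological Ring.
§5. Trivial Coefficients.
§6. Beyond the IH Relation.

## 1. Tautological Classes.

This section introduces coordinates in which twisted classes can be handled as elements of a single graded commutative algebra. In these coordinates $h_1$ becomes the multiplication table of a finite algebra, and $\bar h_p$ becomes a trace.

Let $n\ge2$, and let $x_1,\dots,x_n$ be a basis of $F_n$, with classes $X_1,\dots,X_n\in H$. The group $G_r$ has the law
$$(\gamma_1,\dots,\gamma_r;\varphi)(\gamma'_1,\dots,\gamma'_r;\varphi')=(\gamma_1\varphi(\gamma_1'),\dots,\gamma_r\varphi(\gamma'_r);\varphi\varphi').$$
The class $k_i$ is represented by $(\gamma_1,\dots,\gamma_r;\varphi)\mapsto[\gamma_i]$. We use the following facts from [Ka1], §§4 and 6.

(a) The class $h_p$ is the Gysin image of $k_1^{\otimes(p+1)}$ under $G_1\to G_0$, and $\bar h_p$ is its contraction. In particular $h_p$ is rationally alternating in its $p+1$ factors $H$.

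(b) We have $k_i\otimes k_i=-h_1\circ k_i$ in $H^2(G_r;H^{\otimes2})$.

(c) On $IA_n$ the class $h_1$ is the first Johnson homomorphism. On the automorphism $x_a\mapsto x_tx_ax_t^{-1}$ fixing the other generators, its value sends $X_a$ to $X_t\otimes X_a-X_a\otimes X_t$ and the other basis vectors to $0$.

Let $\mathcal O$ be the coordinate ring of the algebraic group $\operatorname{GL}(H)$, on which $G_r$ acts by left translation. Put
$$C_r=H^*(G_r;\mathcal O)=\bigoplus_VH^*(G_r;V)\otimes V^*,$$
where $V$ runs over the irreducible algebraic representations. Cohomology commutes with this direct sum because $G_r$ is of type $FP_\infty$. The ring $C_r$ is graded commutative, and right translation gives an action of $\operatorname{GL}(H)$ on it. For any algebraic representation $V$ we have
$$H^*(G_r;V)=(C_r\otimes V)^{\operatorname{GL}(H)}.\tag{1.1}$$

Thus a twisted class has *components* in $C_r$. The component indexed by $\ell\in V^*$ is induced by the coefficient map $v\mapsto(g\mapsto\ell(g^{-1}v))$. If a subgroup $G'$ acts trivially on $H$, evaluation at $1\in \operatorname{GL}(H)$ gives a ring homomorphism $C_r\to H^*(G';\mathbb Q)$. It takes these components to the ordinary components of the restricted class.

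We write $k_i^a$ and $\tau_a^{bc}=-\tau_a^{cb}$ for the components of $k_i$ and $h_1$. They lie in $C_r^1$. We call a twisted class *tautological* if its components lie in the subalgebra they generate. By complete reducibility, these are exactly the sums of images of tensor products of $h_1$ and the $k_i$ under $\operatorname{GL}(H)$-equivariant linear maps.

Denote the components of $k_{r+1}$ by $y^1,\dots,y^n\in C_{r+1}^1$.

**Lemma 1.1.** *The ring $C_{r+1}$ is a free left $C_r$-module with basis $1,y^1,\dots,y^n$, and*
$$y^by^c=-\sum_a\tau_a^{bc}y^a.\tag{1.2}$$
*For each $i\le r$ there is a $C_r$-algebra homomorphism $s_i:C_{r+1}\to C_r$ with $s_i(y^a)=k_i^a$.*

*Proof.* The kernel $F_n$ of $G_{r+1}\to G_r$ acts trivially on $\mathcal O$. Hence $H^*(F_n;\mathcal O)=\mathcal O\oplus\operatorname{Hom}(H,\mathcal O)$. This is a free $\mathcal O$-module on $1$ and the restrictions of the $y^a$. The first assertion follows from the Leray-Hirsch theorem, and (1.2) is (b). The map $s_i$ is induced by the section $\gamma_{r+1}=\gamma_i$. ∎

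The associativity of (1.2) reads
$$\sum_e\left(\tau^{bc}_e\tau^{ed}_a+\tau^{cd}_e\tau^{be}_a\right)=0.\tag{1.3}$$
This is the IH relation $(h_1\otimes1+1\otimes h_1)\circ h_1=0$.

Now form the graded tensor products
$$S=C_r\otimes\Lambda^*H,\qquad B=C_{r+1}\otimes\Lambda^*H,$$
with the $X_a$ odd. These are supercommutative algebras. We refer to the degree in $\Lambda^*H$ as the *exterior degree*. Let $\mathfrak m\subset B$ be the free left $S$-module on the $y^a$. It is an ideal by (1.2). For an even element $u\in\mathfrak m$, define a matrix $M(u)$ with even entries in $S$ by
$$uy^c=\sum_aM(u)^c_a\,y^a .$$
Then $M(uv)=M(u)M(v)$. Put
$$\psi=\sum_aX_ay^a,\qquad \kappa_i=s_i(\psi),\qquad t_p=\operatorname{tr}M(\psi^p)\quad(p\ge1).\tag{1.4}$$
These elements are even and $\operatorname{GL}(H)$-invariant. The Gysin map takes the coefficients of the $y^a$. So, under (1.1), $\kappa_i$ and $t_p$ are nonzero rational multiples of $k_i$ and $\bar h_p$. We use them as our normalization. Thus $R^*_{n,r}$ is the image of the polynomial ring
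$$\mathcal P_r=\mathbb Q[\kappa_1,\dots,\kappa_r,t_1,t_2,\dots],\qquad\deg\kappa_i=1,\quad\deg t_p=p,$$
in $S$.

**Lemma 1.2.** *Every tautological class with coefficients in $\Lambda^dH$ lies in $R^d_{n,r}$.*

*Proof.* Such a class is the image of an invariant polynomial in the $\tau_a^{bc}$, $k_i^a$ and $X_a$. By the first fundamental theorem for $\operatorname{GL}(H)$, it is a linear combination of complete contractions.

Represent a contraction by a directed graph. It has a vertex for each factor, and an edge from each lower index to the upper index paired with it. Then each $X$ is a source with one outgoing edge, each $k_i$ is a sink with one incoming edge, and each $\tau$ has two incoming edges and one outgoing edge. So every connected component is either a tree ending in some $k_i$, or an oriented cycle with trees feeding into it.

By (1.2), a tree with $j$ sources evaluates to $\pm\psi^j$. A component of the first kind therefore gives $\pm\kappa_i^j$. A component of the second kind gives
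$$\pm\operatorname{tr}\bigl(M(\psi^{j_1})\cdots M(\psi^{j_l})\bigr)=\pm t_{j_1+\dots+j_l}.$$
The total number of sources is $d$. ∎

## 2. Divergence Relations.

In this section we construct a family of polynomials in $\mathcal P_r$ that is independent of $n$. Each of them vanishes in cohomology when $n$ is smaller than an explicit bound.

For $p\ge1$ let $\delta_p$ be the derivation of $\mathcal P_r$ given by
$$\delta_p\kappa_i=\kappa_i^{p+1},\qquad\delta_pt_q=q\,t_{p+q},$$
and put
$$L_pP=(p+1)t_pP-\delta_pP.$$
We define linear operators $N(p_1,\dots,p_m)$ on $\mathcal P_r$ by $N(\emptyset)=1$ and
$$N(p_1,\dots,p_m)=N(p_2,\dots,p_m)\,L_{p_1}-\sum_{j=2}^m(p_j+1)\,N(p_2,\dots,p_j+p_1,\dots,p_m).\tag{2.1}$$
The operator $N(p_1,\dots,p_m)$ raises the degree by $\sum p_j$.

The *length* of a monomial is its number of factors of the form $t_p$. The derivation $\delta_p$ preserves the length. By induction on $m$, if $P$ is a monomial of length $l$, then
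$$N(p_1,\dots,p_m)P=\prod_j(p_j+1)\,t_{p_1}\cdots t_{p_m}P+(\text{terms of length}<l+m).\tag{2.2}$$

**Proposition 2.1.** *Let $P\in\mathcal P_r$ be homogeneous, and let $d=\deg P+\sum_jp_j$. If $d+m>n$, then $N(p_1,\dots,p_m)P=0$ in $R^d_{n,r}$.*

*Proof.* Let $\iota_a=\partial/\partial X_a$. It is an odd derivation of $S$ and of $B$, and it kills the cohomology factors. Write
$$\psi^{p+1}=\sum_au^{(p)}_ay^a .$$
The coefficient $u^{(p)}_a\in S$ is odd, and has exterior degree $p+1$.

Consider the even derivation $D_p=\sum_au_a^{(p)}\iota_a$. It satisfies $D_p\psi=\psi^{p+1}$ and $D_py^a=0$. Hence it commutes with $s_i$ and with $M$, and we obtain
$$D_p\kappa_i=\kappa_i^{p+1},\qquad D_pt_q=q\,t_{p+q},\qquad D_pu_a^{(q)}=(q+1)\,u_a^{(p+q)}.\tag{2.3}$$
In particular $D_p$ induces $\delta_p$ on the image of $\mathcal P_r$.

Next, $\iota_c(\psi^{p+1})=(p+1)\psi^py^c$. Comparing the coefficients of $y^a$ gives $\iota_cu_a^{(p)}=(p+1)M(\psi^p)^c_a$. Therefore, for $P\in\mathcal P_r$,
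$$\sum_a\iota_a\bigl(u_a^{(p)}P\bigr)=(p+1)t_pP-D_pP=L_pP\quad\text{in }S.\tag{2.4}$$

We claim that the following identity holds in $S$:
$$N(p_1,\dots,p_m)P=\sum_{a_1,\dots,a_m}\iota_{a_1}\cdots\iota_{a_m}\Bigl(u^{(p_m)}_{a_m}\cdots u^{(p_1)}_{a_1}P\Bigr).\tag{2.5}$$
It is trivial for $m=0$. For $m\ge1$, put $U=u^{(p_m)}_{a_m}\cdots u^{(p_2)}_{a_2}$, which has parity $m-1$. We have
$$\iota_{a_1}\cdots\iota_{a_m}=(-1)^{m-1}\iota_{a_2}\cdots\iota_{a_m}\iota_{a_1}.$$
The element $\iota_aU$ has parity $m$. So the Leibniz rule and (2.4) give
$$(-1)^{m-1}\sum_a\iota_a\bigl(Uu_a^{(p_1)}P\bigr)=U\,L_{p_1}P-(D_{p_1}U)P.$$
Expand $D_{p_1}U$ by (2.3), apply $\iota_{a_2}\cdots\iota_{a_m}$, and sum over $a_2,\dots,a_m$. This shows that the right side of (2.5) satisfies the recursion (2.1), and the claim follows by induction.

The expression in parentheses in (2.5) has exterior degree $d+m$. It is zero when $d+m>n$. ∎

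For example,
$$N(1,1)1=L_1(2t_1)-2L_2(1)=4t_1^2-8t_2 .$$
So $t_1^2=2t_2$ when $n\le3$.

**Corollary 2.2.** *The space $R^d_{n,r}$ is spanned by the monomials of length at most $n-d$. In particular it is zero for $d>n$.*

*Proof.* Consider a monomial $t_{p_1}\cdots t_{p_m}P$ of degree $d$, where $P$ is a monomial in the $\kappa_i$ and $m>n-d$. By Proposition 2.1 and (2.2), it is a combination of shorter monomials. We conclude by induction on $m$. ∎

## 3. Abelian Cycles.

We now associate a free abelian subgroup of $G_r$ to a rooted forest. On this subgroup the matrix $M(\psi)$ is triangular, so the classes $t_p$ become power sums.

Let $z_1,\dots,z_r$ be new free generators. We embed $G_r$ in $\operatorname{Aut}(F_n*\langle z_1,\dots,z_r\rangle)$ by letting $(\gamma_1,\dots,\gamma_r;\varphi)$ act on $F_n$ by $\varphi$ and send $z_i$ to $\gamma_i^{-1}z_i\gamma_i$.

Take a rooted forest on the vertex set $\{x_1,\dots,x_n,z_1,\dots,z_r\}$ in which no $z_i$ has a child. For a vertex $v$ that is not a root, let $x_{t(v)}$ be its parent, and let $D(v)$ consist of $v$ and its descendants. Define $g_v\in G_r$ by
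$$g_v(w)=x_{t(v)}^{-1}\,w\,x_{t(v)}\quad(w\in D(v)),$$
with all other generators fixed.

These elements commute. If $D(v)$ and $D(v')$ are disjoint, neither contains the parent of the other vertex, and the commutation is clear. If $v'$ is a proper descendant of $v$, then $g_{v'}$ preserves the free factor generated by $D(v)$ and fixes the remaining generators. The map $g_v$ conjugates that factor by one of the remaining generators, so again they commute.

We obtain a homomorphism $A\to G_r$ from the free abelian group $A$ on the non-root vertices. Its image acts trivially on $H$. Let $\theta_v\in H^1(A;\mathbb Q)$ be the dual basis. In $H^*(A;\mathbb Q)\otimes\Lambda^*H$ put
$$e_v=X_{t(v)}\theta_v,\qquad a(w)=\sum_{v:\ w\in D(v)}e_v .$$
The $e_v$ are commuting elements of square zero.

**Lemma 3.1.** *The restrictions of $\kappa_i$ and $t_p$ to $A$ are*
$$\kappa_i=a(z_i),\qquad t_p=\sum_{j=1}^na(x_j)^p .$$

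*Proof.* The value of $k_i$ on $g_v$ is $X_{t(v)}$ if $z_i\in D(v)$, and zero otherwise. This gives the first formula.

By (c), the components of $h_1$ restrict to
$$\tau_a^{bc}=\sum_{v:\ x_a\in D(v)}\theta_v\bigl(\delta^b_a\delta^c_{t(v)}-\delta^b_{t(v)}\delta^c_a\bigr),$$
with Kronecker deltas. By (1.2),
$$M(\psi)^c_a=-\sum_bX_b\tau_a^{bc}=\delta^c_a\,a(x_a)-\sum_{v:\ x_a\in D(v)}\delta^c_{t(v)}X_a\theta_v .$$
The last sum vanishes unless $x_c$ is a proper ancestor of $x_a$. So $M(\psi)$ is triangular in any order compatible with the forest, and its diagonal entries are the $a(x_j)$. ∎

**Proposition 3.2.** *The monomials of degree $d$ and length at most $n-d$ are linearly independent in $R^d_{n,r}$.*

*Proof.* Let $P=\kappa_1^{b_1}\cdots\kappa_r^{b_r}t_{p_1}\cdots t_{p_m}$ be such a monomial. Form a forest out of disjoint chains, as follows.

- For each $i$, take a chain of $b_i$ of the generators $x_j$, followed by $z_i$ as its last vertex.
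- For each $j$, take a chain of $p_j+1$ generators of $F_n$. We call these the *closed* chains.

This uses $d+m\le n$ generators of $F_n$. The unused generators are isolated roots.

There are $d$ non-root vertices, and their parents are distinct. Hence $\prod_ve_v\ne0$, and the restriction of any class in $R^d_{n,r}$ is a unique multiple of this product. Call the multiple $\varepsilon_P$. It is a linear functional on $R^d_{n,r}$.

Let $P'$ be a monomial of degree $d$, and expand it using Lemma 3.1. If $w$ is the last vertex of a closed chain, then $e_w$ occurs only in $a(w)$. So a term contributing to $\prod e_v$ must take the summand indexed by $w$ from some factor $t_p$ of $P'$. There are $m$ closed chains, and therefore $\varepsilon_P(P')=0$ if $P'$ has length less than $m$.

Suppose $P'$ has length exactly $m$. Then its factors $t_p$ are matched with the closed chains. Each of them must supply all the $e_v$ of its own chain, and can supply no others. Likewise the power of $\kappa_i$ must supply exactly the $e_v$ of the chain ending in $z_i$. Hence $\varepsilon_P(P')=0$ unless $P'=P$. Finally $\varepsilon_P(P)$ is a positive multiple of $\prod b_i!\prod p_j!$.

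The matrix $\bigl(\varepsilon_P(P')\bigr)$ is thus triangular with nonzero diagonal. ∎

## 4. The Tautological Ring.

The upper bound of §2 and the lower bound of §3 agree. We state the resulting presentation and draw its consequences for $\operatorname{Aut}(F_n)$.

**Theorem 4.1.** *Let $n\ge2$, $r\ge0$ and $d\ge0$.*

(1) *The space of all tautological classes in $H^*(G_r;\Lambda^dH)$ is $R^d_{n,r}$. The monomials in the $\kappa_i$ and $t_p$ of degree $d$ and length at most $n-d$ form a basis of it.*

(2) *The kernel of $\mathcal P_r\to R^*_{n,r}$ in degree $d$ is spanned by the polynomials $N(p_1,\dots,p_m)P$ of degree $d$ with $m>n-d$ and $P\in\mathbb Q[\kappa_1,\dots,\kappa_r]$.*

*Proof.* Assertion (1) combines Lemma 1.2, Corollary 2.2 and Proposition 3.2.

The polynomials in (2) lie in the kernel by Proposition 2.1. The proof of Corollary 2.2 reduces every polynomial, modulo their span, to a combination of the basis monomials in (1). Hence they span the kernel. ∎

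The derivation of these relations used only the multiplication (1.2), its associativity (1.3), the identity (b), and the equality $\dim H=n$. In this sense the IH relation is complete for the coefficients $\Lambda^*H$.

**Corollary 4.2.** *The ring $R^*=R^*_{n,0}\subset\bigoplus_dH^d(\operatorname{Aut}(F_n);\Lambda^dH)$ has the following properties.*

(1) *The dimension of $R^d$ is the number of partitions of $n$ into exactly $n-d$ parts. The total dimension is the number of partitions of $n$.*

(2) *$R^d=0$ for $d\ge n$, and $R^{n-1}=\mathbb Q\,t_{n-1}\neq 0$.*

(3) *The classes $t_1,\dots,t_{\lfloor n/2\rfloor}$ generate $R^*$, and satisfy no relation in degrees at most $n/2$.*

(4) *Let $f_1,f_2,\dots$ be indeterminates, and put $\sigma(x)=\exp\left(\sum_{p\ge1}f_px^p\right)$. The component of $\exp\left(\sum f_pt_p\right)$ in $R^{n-1}$ is*
$$\frac1{(n-1)!}\left[\Bigl(\sigma(x)\frac d{dx}\Bigr)^{n-1}\sigma(x)\right]_{x=0}\,t_{n-1}.$$

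(5) *For $n\ge4$ the ring $R^*$ is not Gorenstein.*

*Proof.* Pad a partition of $d$ with zeros until it has $n-d$ entries, and add $1$ to each entry. This gives (1), and (2) is a special case.

If $d\le n/2$, every monomial of degree $d$ has length at most $n-d$, so there is no relation. If $d>n/2$, apply Proposition 2.1 to $N(1,\dots,1)1$, with $d$ entries. Each step of the recursion (2.1) either introduces a factor $t_p$ with a positive coefficient, or preserves the length with a negative coefficient. So all the contributions to $t_d$ have sign $(-1)^{d-1}$. There is at least one, obtained by using the last sum in (2.1) until a single entry remains. Hence $t_d$ is decomposable. This proves (3).

For (4), restrict to a single chain on all $n$ generators, and number its $e_v$ as $e_1,\dots,e_{n-1}$ from the root. By Lemma 3.1 the exponential restricts to
$$\prod_{j=0}^{n-1}\sigma(e_1+\dots+e_j).$$
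Since $e_j^2=0$, we may extract the coefficients of $e_{n-1},\dots,e_1$ in turn by differentiating. The coefficient of $e_1\cdots e_{n-1}$ is therefore the value of $(\sigma\,d/dx)^{n-1}\sigma$ at $0$. The same functional takes the value $(n-1)!$ on $t_{n-1}$.

Finally, for $n\ge4$ we have $\dim R^1=1$ and $\dim R^{n-2}=\lfloor n/2\rfloor>1$. This proves (5). ∎

For $n=3$, assertion (4) gives $t_1^2=2t_2$, in agreement with the example in §2.

We can now include the classes $h_p$. In their products we take the tensor product of the factors $H^*$ and the exterior product of the factors $H$.

**Corollary 4.3.** *Fix $q$ and $r$. Consider the products*
$$h_{c_1}\cdots h_{c_r}\,\bar h_{p_1}\cdots\bar h_{p_m}\in H^{q-r}\bigl(\operatorname{Aut}(F_n);(H^*)^{\otimes r}\otimes\Lambda^qH\bigr),$$
*where $c_i\ge0$, $p_1\ge\dots\ge p_m\ge1$ and $\sum(c_i+1)+\sum p_j=q$. Here $h_0=1_H$. Those with $m\le n-q$ form a basis of the span of all of them.*

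*Proof.* By Lemma 1.1, $C_r$ is free over $C_0$ on the products $\prod_{i\in I}k_i^{a_i}$, where $I\subset\{1,\dots,r\}$. A monomial divisible by $\kappa_1\cdots\kappa_r$ lies in the summand with $I=\{1,\dots,r\}$. The iterated Gysin map is injective on that summand. Up to a nonzero constant, it sends $\prod\kappa_i^{c_i+1}\prod t_{p_j}$ to the displayed product.

The operators $N$ preserve divisibility by $\kappa_1\cdots\kappa_r$. So the assertion follows from Theorem 4.1 and the reduction in Corollary 2.2. ∎

## 5. Trivial Coefficients.

Kawazumi proved that every $\operatorname{GL}_n(\mathbb Z)$-invariant contraction of a positive power of $h_1$ vanishes in $H^*(\operatorname{Aut}(F_n);\mathbb Q)$ ([Ka1], Theorem 7.2). In degree $n$ his proof uses a matrix of determinant $-1$. We first remove the need for this matrix, and then describe what changes in the presence of marked points.

Let $SG_r\subset G_r$ be the subgroup of index two acting on $H$ with determinant $1$. Thus $SG_0=\operatorname{SAut}(F_n)$. We trivialize $\Lambda^nH$ on $SG_r$.

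**Theorem 5.1.** (1) *For every $m\ge1$ and every $\operatorname{SL}_n(\mathbb Z)$-invariant linear form $f$ on $(H^*\otimes\Lambda^2H)^{\otimes m}$, we have*
$$f_*(h_1^{\otimes m})=0\in H^m(\operatorname{SAut}(F_n);\mathbb Q).$$

(2) *The monomials of degree $n$ in $\kappa_1,\dots,\kappa_r$ are linearly independent in $H^n(SG_r;\mathbb Q)$.*

*Proof.* By Zariski density, $f$ is invariant under $\operatorname{SL}(H)$. A scalar $\lambda$ acts on its domain by $\lambda^m$, so $f=0$ unless $n$ divides $m$.

If $m\ge2n$, the cohomology group vanishes, because $\operatorname{Aut}(F_n)$ has virtual cohomological dimension $2n-2$ [CV]. If $m=n$, then $f$ is a $\operatorname{GL}(H)$-equivariant map to $\Lambda^nH$. Our class is then the restriction of an element of $R^n_{n,0}$, and this space is zero by Theorem 4.1. This proves (1).

Restriction to a subgroup of finite index is rationally injective. So (2) is the case $d=n$ of Theorem 4.1. ∎

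On $G_r$ itself, the square of $\Lambda^nH$ is a trivial module. Take two copies of the exterior algebra, with generators $X_a'$ and $X_a''$, and let $\kappa_i'$ and $\kappa_i''$ be the corresponding classes. For variables $\xi_i=(\xi_i',\xi_i'')$, define
$$c(\xi)\in H^{2n}(G_r;\mathbb Q)\otimes\mathbb Q[\xi_1,\dots,\xi_r]$$
as the coefficient of $\prod_aX_a'X_a''$ in $\exp\sum_i(\xi_i'\kappa_i'+\xi_i''\kappa_i'')$. Its coefficients are tautological classes. Pairing with it gives a linear map
$$\Phi:H_{2n}(G_r;\mathbb Q)\to\mathbb Q[\xi_1,\dots,\xi_r].$$

A *Poisson monomial* is an expression built from functions $f_1,\dots,f_r$ on the plane, each used once, by products and the bracket $\{f,g\}=f_xg_y-f_yg_x$. Its *symbol* is its value at the origin on the functions $f_i=\exp(\xi_i'x+\xi_i''y)$.

**Proposition 5.2.** *The image of $\Phi$ contains the symbol of every Poisson monomial with $n$ brackets. In particular, $G_r$ has a nonzero tautological class in $H^{2n}(G_r;\mathbb Q)$ whenever $r\ge n+1$.*

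*Proof.* Label the brackets by $x_1,\dots,x_n$ and the functions by $z_1,\dots,z_r$. Declare the children of a bracket to be the factors of its two arguments. This is a forest of the kind considered in §3.

Let $g_t'$ and $g_t''$ be the products of the $g_v$ over the factors of the first and of the second argument of the bracket $x_t$. These elements define a homomorphism $\mathbb Z^{2n}\to G_r$. Let $\theta_t'$ and $\theta_t''$ be the dual classes. Let $P_t$ and $Q_t$ be the sums of the $\xi_i$ over the functions occurring in the two arguments.

By Lemma 3.1, the exponent in the definition of $c(\xi)$ restricts to
$$\sum_t\Bigl((P_t'X_t'+P_t''X_t'')\,\theta_t'+(Q_t'X_t'+Q_t''X_t'')\,\theta_t''\Bigr).$$
Therefore $\Phi$ takes the fundamental class of $\mathbb Z^{2n}$ to
$$\pm\prod_t(P_t'Q_t''-P_t''Q_t').$$
Up to sign this is the symbol. It is nonzero, because $P_t$ and $Q_t$ are sums over disjoint nonempty sets of variables.

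A Poisson monomial with $n$ brackets exists as soon as $r\ge n+1$. ∎

The group $G_r$ is denoted by $\Gamma_{n,r+1}$ in [CHKV]. The tori just used belong to the type of cycles assembled there from pieces of rank one.

## 6. Beyond the IH Relation.

We close by showing that some restriction on the coefficients is necessary in Theorem 4.1.

Let $Q_n$ be the exterior algebra on symbols $\tau_a^{bc}=-\tau_a^{cb}$, modulo the ideal generated by (1.3). Since $H$ has dimension $n$, this algebra already accounts for every relation that arises from (1.3) by the degeneration of invariants. It maps onto the tautological subalgebra of $C_0$.

**Proposition 6.1.** *The algebra $Q_n$ is nonzero in degree $(n-m)\binom m2$ for every $2\le m<n$. Consequently $Q_n\to C_0$ is not injective for $n\ge6$.*

*Proof.* Set $\tau_a^{bc}$ equal to zero unless $a>m$ and $b,c\le m$. In each term of (1.3), the index $e$ is a lower index of one factor and an upper index of the other. So every such term becomes zero. Hence $Q_n$ surjects onto an exterior algebra on $(n-m)\binom m2$ generators.

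On the other hand, $C_0$ vanishes above degree $2n-2$ by [CV]. For $m=4$ and $n\ge6$ we have $6(n-4)>2n-2$. ∎

We do not know generators for the kernel of $Q_n\to C_0$, or the lowest degree in which it is nonzero.
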